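\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}

\begin{document}
\title{Exact spectral thresholds for perfect matchings in $k$-partite $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge3$ and let $H$ be a $k$-partite $k$-uniform hypergraph with $n$ vertices in each class. The link of $k-2$ vertices from distinct classes is a bipartite graph, and $\sigma(H)$ denotes the least spectral radius of such a link. For every $k$ and all sufficiently large $n$, we determine exactly the largest value of $\sigma(H)$ for which $H$ can fail to have a perfect matching. This value is
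\[
\frac{n}{\sqrt{k-1}}+O(1)\quad\text{if }k\in\{3,4\},\qquad\qquad
\frac{n}{2\cos(\pi/(2k))}+O(1)\quad\text{if }k\ge5 .
\]
The case $k=3$ was solved asymptotically by Lu and Yuan and exactly by Liu and O. For $k\ge5$ we also find the asymptotically sharp bound on $\sigma(H)$ above which parity is the only obstruction to a perfect matching.
\end{abstract}

\section{Introduction}
A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called edges. We put $e(H)=|E(H)|$. A \emph{matching} is a family of disjoint edges, and it is \emph{perfect} when its union is $V(H)$. The size of a largest matching is $\nu(H)$. The \emph{link} of $S\subseteq V(H)$ is
\[
N_H(S):=\{e\setminus S: S\subseteq e\in E(H)\},
\]
and the \emph{degree} of $S$ is $|N_H(S)|$. If $h$ is a real function on vertices, then $h(S)$ stands for $\sum_{v\in S}h(v)$.

Minimum degree conditions for perfect matchings have a long history. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the exact codegree threshold. The vertex degree threshold for $3$-graphs was found asymptotically by H\`an, Person and Schacht~\cite{HPS}, and exactly by Khan~\cite{Khan} and by K\"uhn, Osthus and Treglown~\cite{KOT}. The general problem was settled in 2026, following the proof of Feige's conjecture; see the account in~\cite{HLWY}.

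We work in the partite setting. A $k$-graph is \emph{$n$-balanced $k$-partite} if its vertex set $V$ is divided into classes $V_1,\dots,V_k$ of size $n$ and each edge meets each class once. A set is \emph{legal} if it has at most one vertex in each class, and \emph{balanced} if it has equally many in all classes. A legal $k$-set is a \emph{transversal}. Pikhurko~\cite{Pik} showed that, for $k/2\le\ell<k$, a perfect matching exists once all legal $\ell$-sets have degree at least $(1/2+o(1))n^{k-\ell}$. The exact vertex degree threshold is due to Lo and Markstr\"om~\cite{LM} for $k=3$, to Lu, Wang and Yuan~\cite{LWY} for $k=4$, and to Han, Lu, Wang and Yuan~\cite{HLWY} for $k\ge5$.

Lin, Lu, Yuan and Zhao~\cite{LLYZ} studied $3$-graphs in which the degree condition is replaced by a spectral condition on the links. Write $\rho(G)$ for the largest adjacency eigenvalue of a graph $G$. In a $k$-partite $k$-graph, the link of a legal $(k-2)$-set is a bipartite graph on the two remaining classes, so we may define
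\[
\sigma(H):=\min\{\rho(N_H(S)): S\text{ is a legal $(k-2)$-set}\}.
\]
For $k=3$, Lu and Yuan~\cite{LY} proved that $\sigma(H)>(\sqrt2/2+o(1))n$ forces a perfect matching, and they conjectured the exact threshold. Liu and O~\cite{LO} proved that conjecture for large $n$. For $k\ge4$, Pikhurko's theorem and the bound $\rho(G)^2\le e(G)$ show that $(\sqrt2/2+o(1))n$ is still enough, and we know of no better result. In this paper we determine the exact threshold for every $k$.

Two constructions are relevant. A \emph{space barrier} consists of all transversals that meet a set $A$ with $|A|=n-1$. A \emph{parity barrier} consists of all transversals that meet a set $A$ in an even number of vertices, where $|A|$ is odd. Neither has a perfect matching. Let $J_n(a,b)$ be the bipartite graph with classes of size $n$ whose edges are the pairs meeting a fixed $a$-set of the first class or a fixed $b$-set of the second. For $k\in\{3,4\}$, write $n-1=(k-1)q+r$ with $0\le r\le k-2$, and put $T=n(q+r)-qr$. Define $\tau_k(n)\ge0$ by
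\[
\tau_k(n)^2:=\rho(J_n(q,r))^2=\tfrac12\Bigl(T+\sqrt{T^2-4qr(n-q)(n-r)}\Bigr).
\]
For $k\ge5$, define $\tau_k(n)\ge0$ by
\[
\tau_k(n)^2:=\max_{a_1,\dots,a_k}\ \min_{1\le i<k}a_i(n-a_{i+1}),
\]
where the maximum is over integers $n\ge a_1\ge\dots\ge a_k\ge n/2$ such that $n$ or $a_1+\dots+a_k$ is odd.

\begin{thm}\label{main}
For each $k\ge3$ there is $n_0$ such that every $n$-balanced $k$-partite $k$-graph $H$ with $n\ge n_0$ and $\sigma(H)>\tau_k(n)$ has a perfect matching. If $\sigma(H)=\tau_k(n)$ and $H$ has no perfect matching, then $H$ is a subgraph of a space barrier when $k\le4$, and of a parity barrier when $k\ge5$.
\end{thm}

For $k=3$, the first assertion is the theorem of Liu and O, and $\tau_3(n)$ is the function conjectured in~\cite{LY}. To describe the size of the threshold, put
\[
s_k:=\max\Bigl\{\frac1{\sqrt{k-1}},\ \frac{1+\sqrt{4k-3}}{2k}\Bigr\},\qquad p_k:=\frac1{2\cos(\pi/(2k))}.
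\]
Thus $s_3=1/\sqrt2$, $s_4=1/\sqrt3$, $s_5=0.512\ldots<p_5=0.525\ldots$, and $s_k<1/2<p_k$ for $k\ge6$. By Lemmas~\ref{perturb} and~\ref{chain} below, $\tau_k(n)=s_kn+O(1)$ for $k\le4$ and $\tau_k(n)=p_kn+O(1)$ for $k\ge5$.

The bound in Theorem~\ref{main} cannot be lowered. For $k\le4$, take the space barrier in which $A$ has $q$ vertices in each of $V_1,\dots,V_{k-1}$ and $r$ vertices in $V_k$. Its links are $K_{n,n}$, $J_n(q,q)$ and $J_n(q,r)$, so $\sigma=\tau_k(n)$.

For $k\ge5$, consider the parity barrier of a set $A$. Let $a_i=\max\{|V_i\cap A|,|V_i\setminus A|\}$, and order the classes so that $a_1\ge\dots\ge a_k$. For $i<j$, the link between $V_i$ and $V_j$ of a set $S$ is
\[
K_{a_i,a_j}\cup K_{n-a_i,n-a_j}\qquad\text{or}\qquad K_{a_i,n-a_j}\cup K_{n-a_i,a_j},
\]
according to the parity of $|S\cap A|$. The squared spectral radii are $a_ia_j$ and $a_i(n-a_j)\le a_ia_j$. If $a_2<n$, both parities occur for all $i<j$, and hence $\sigma^2=\min_i a_i(n-a_{i+1})$. This formula also holds if $a_2=n$. Indeed, in that case either some link between $V_1$ and $V_2$ is empty, or $A$ is the union of an odd number of classes and there are no edges. When $n$ is even, $|A|\equiv\sum a_i\pmod2$. When $n$ is odd, complementing $A$ within $V_1$ changes the parity of $|A|$ and keeps every $a_i$. Therefore
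\begin{equation}\label{paritymax}
\tau_k(n)=\max\{\sigma(H):H\text{ is a parity barrier}\}\qquad(k\ge5).
\end{equation}

For $k\ge5$ we prove more: parity remains the only obstruction well below $\tau_k(n)$.

\begin{thm}\label{dich}
Let $k\ge5$ and $\gamma>0$, and let $n$ be sufficiently large. Let $H$ be an $n$-balanced $k$-partite $k$-graph with
\[
\sigma(H)\ge\bigl(\max\{s_k,1/2\}+\gamma\bigr)n .
\]
Then $H$ has a perfect matching if and only if it is not a subgraph of a parity barrier.
\end{thm}

The constant here is also best possible. For $k=5$, let $A$ have $\lfloor(n-1)/5\rfloor$ vertices in each class, and take all transversals meeting $A$. Then $\sigma=(s_5-o(1))n$. For $k\ge6$, let $A$ have $n/2+O(1)$ vertices in each class with $3\nmid|A|$, and take all transversals $e$ with $3\mid|e\cap A|$. Then $\sigma=n/2+O(1)$. Neither example has a perfect matching.

To see that neither lies in a parity barrier, let $U$ meet every edge evenly. Two vertices whose links intersect are both in $U$ or both outside $U$. In the first example, $U$ is therefore a union of classes. In the second, $U$ is a union of sets $V_i\cap A$ and $V_i\setminus A$. Comparing edges with no vertex and with three vertices in $A$ shows that, among any three classes, an even number are split by $U$. So no class is split. In both examples $U$ is the union of an even number of classes, and $|U|$ is even.

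Our proof has the same outline as those in~\cite{LY,LO}. The passage from a fractional cover to the link of zero-weight vertices, and the reduction to two weights per class, appear in~\cite{LY}. Convexity of the squared spectral radius in the masses of the weights is used in~\cite{LO}, and reduction to two-point distributions goes back to Hoeffding~\cite{Hoe}. For $k\ge4$ the links may have density below $1/2$, so the absorbing lemma of~\cite{LM} does not apply. We use instead the lattice-based absorbing method of Han~\cite{Han}, which builds on~\cite{KKM,KM,LM2,RRS}. The main new ingredients are a spectral inequality for all $k$ with a variance remainder (Lemma~\ref{spec}), and a classification of the divisibility obstructions that have large $\sigma$ (Lemma~\ref{labels}).

Section~2 contains the tools we need. Section~3 deals with almost perfect matchings, Section~4 with absorption, and Section~5 with the extremal case for $k\le4$. The two theorems are deduced in Section~6.

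\section{Preliminaries}
From now on $k\ge3$ is fixed, $m:=k-1$, and $H$ is an $n$-balanced $k$-partite $k$-graph. We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$ and $k$. Constants in $O(\cdot)$ depend only on $k$.

\begin{lemma}[Bhattacharya, Friedland and Peled,~\cite{BFP}]\label{edges}
Every bipartite graph $G$ satisfies $\rho(G)^2\le e(G)$.
\end{lemma}

Since $\rho$ is monotone and subadditive, deleting $t$ edges from a bipartite graph lowers $\rho$ by at most $\sqrt t$. In particular, deleting $t$ vertices from each class of $H$ lowers $\sigma(H)$ by at most $\sqrt{2tn}$. Also, every vertex of $H$ has degree at least $\sigma(H)^2n^{k-3}$.

The next estimate is sharper for graphs close to $K_{a,n}$.

\begin{lemma}\label{perturb}
Let $G$ be a bipartite graph with classes $U,W$ of size $n$, and let $A\subseteq U$ have size $a$. Put $D_1=\sum_{u\in U\setminus A}d_G(u)$ and $D_2=\sum_{u\in U\setminus A}d_G(u)^2$. If $D_1<an$, then
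\[
\rho(G)^2\le an+\frac{aD_2}{an-D_1}.
\]
Moreover, $\rho(J_n(a,b))^2\ge an+(n-a)b^2/n$ for all $0\le a,b\le n$.
\end{lemma}

\begin{proof}
We may assume that $A$ is completely joined to $W$. The biadjacency matrix $M$, with rows indexed by $U$, then satisfies $M^\top M=a\one\one^\top+R$. Here $R$ is positive semidefinite, has trace $D_1$, and satisfies $\one^\top R\one=D_2$. Put $\lambda=\rho(G)^2$. The Rayleigh quotient of $\one$ gives $\lambda\ge an+D_2/n$, which proves the last assertion.

If $D_1<an$, then $\lambda I-R$ is invertible. An eigenvector $y$ of $M^\top M$ for $\lambda$ satisfies $(\lambda I-R)y=a(\one^\top y)\one$, so $\one^\top y\ne0$. The eigenvalues of $R$ lie in $[0,D_1]$, and hence
\[
1=a\one^\top(\lambda I-R)^{-1}\one\le\frac a\lambda\Bigl(n+\frac{D_2}{\lambda-D_1}\Bigr).
\]
The upper bound follows because $\lambda\ge an$.
\end{proof}

\begin{lemma}\label{chain}
The maximum of $\min_{i<k}a_i(1-a_{i+1})$ over real numbers $1\ge a_1\ge\dots\ge a_k\ge1/2$ is $p_k^2$. Moreover, $\tau_k(n)=p_kn+O(1)$ for $k\ge5$.
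\end{lemma}

\begin{proof}
Let $\varphi=\pi/(2k)$ and
\[
a_i^*=\frac{\sin((i+1)\varphi)}{2\cos\varphi\,\sin(i\varphi)}=\frac{1+\tan\varphi\cot(i\varphi)}2 .
\]
Then $1=a_1^*>\dots>a_k^*=1/2$. Also $1-a_{i+1}^*=\sin(i\varphi)/(2\cos\varphi\sin((i+1)\varphi))$, so $a_i^*(1-a_{i+1}^*)=p_k^2$. Suppose that $a_i(1-a_{i+1})>p_k^2$ for all $i<k$. Starting from $a_1\le a_1^*$, induction gives $a_{i+1}<1-p_k^2/a_i^*=a_{i+1}^*$. Thus $a_k<1/2$, a contradiction.

It follows that $\tau_k(n)\le p_kn$ for $k\ge5$. For the lower bound use the integers $\lceil a_i^*n\rceil$, adding one to the last if parity requires it.
\end{proof}

A \emph{fractional matching} is a function $f:E(H)\to[0,1]$ with $\sum_{e\ni v}f(e)\le1$ at each vertex $v$. We need the following version of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[Kahn,~\cite{Kahn}]\label{kahn}
For every $k$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $f$ is a fractional matching of a $k$-graph $F$ and $\sum_{e\supseteq\{u,v\}}f(e)\le\delta$ for all distinct $u,v$, then $\nu(F)\ge(1-\varepsilon)\sum_ef(e)$.
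\end{thm}

\begin{thm}[Daykin and H\"aggkvist,~\cite{DH}]\label{dh}
A $t$-balanced $k$-partite $k$-graph in which every vertex has degree at least $(1-1/k)t^{k-1}$ has a perfect matching.
\end{thm}

\section{Almost perfect matchings}
Call $H$ \emph{$\xi$-extremal} if, after reordering the classes, there are sets $A_i\subseteq V_i$ for $i\in[m]$ such that $\bigl||A_i|-n/m\bigr|\le\xi n$ and at most $\xi n^k$ edges are disjoint from $A_1\cup\dots\cup A_m$. The aim of this section is the following lemma.

\begin{lemma}\label{almost}
Let $1/n\ll\varepsilon,\gamma$ and suppose that $\nu(H)<(1-\varepsilon)n$.
\begin{itemize}
\item[(i)] We have $\sigma(H)<(s_k+\gamma)n$.
\item[(ii)] If $k\in\{3,4\}$, $\gamma\ll\xi\ll1$ and $\sigma(H)\ge(s_k-\gamma)n$, then $H$ is $\xi$-extremal.
\end{itemize}
\end{lemma}

Let $X,Y$ be independent random variables, each taking finitely many values in $[0,1]$. Define $\Lambda(X,Y)$ to be the squared operator norm of the matrix
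\[
M(x,y)=\sqrt{\Prb(X=x)\Prb(Y=y)}\;\one[x+y\ge1].
\]
Comparison with the Frobenius norm gives $\Lambda(X,Y)\le\Prb(X+Y\ge1)$. Given $h:V\to[0,1]$, let $X_i$ be the value of $h$ at a uniformly random vertex of $V_i$, chosen independently for each $i$. The graph of all pairs $uv\in V_i\times V_j$ with $h(u)+h(v)\ge1$ has spectral radius $n\sqrt{\Lambda(X_i,X_j)}$.

\begin{lemma}\label{spec}
If $m\E X+\E Y\le1$ and $\E X+m\E Y\le1$, then $\Lambda(X,Y)\le s_k^2$. If in addition $k\in\{3,4\}$, then
\[
\Lambda(X,Y)\le\frac1m-\frac{\Var X\cdot\Var Y}{48}.
\]
\end{lemma}

Lemma~\ref{spec} is proved at the end of the section, after we have deduced Lemma~\ref{almost} from it.

\begin{proof}[Proof of Lemma~\ref{almost}]
We may assume that $\varepsilon<1$ and $\gamma<1$.

\medskip
\textbf{Claim 1.} There is $h:V\to[0,1]$ with $h(V)\le n$ such that at most $\gamma n^k$ edges have $h(e)<1$, and $\sqrt{\Lambda(X_i,X_j)}\ge\sigma(H)/n-\gamma/2$ for all $i\ne j$.

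\smallskip
\noindent\emph{Proof of Claim 1.}
Choose $K$ with $1/n\ll1/K\ll\varepsilon,\gamma$. Maximize $\sum_ef(e)$ over the fractional matchings that satisfy $f(e)\le Kn^{1-k}$ for all $e$. Every pair of vertices receives weight at most $K/n$. By Theorem~\ref{kahn} with $\varepsilon/2$, the maximum is at most $(1-\varepsilon)n/(1-\varepsilon/2)\le(1-\varepsilon/2)n$. Linear programming duality gives nonnegative functions $g_0$ on $V$ and $z$ on $E(H)$ such that
\[
g_0(e)+z(e)\ge1\quad(e\in E(H)),\qquad g_0(V)+Kn^{1-k}\sum_ez(e)\le(1-\varepsilon/2)n .
\]
Call $e$ \emph{exceptional} if $z(e)>\varepsilon/4$. There are at most $4n^k/(\varepsilon K)\le\gamma n^k$ such edges. The function $g=g_0/(1-\varepsilon/4)$ satisfies $g(V)<(1-\varepsilon/4)n$, and $g(e)\ge1$ on all other edges.

Let $w_i$ be the $\lceil\varepsilon n/4\rceil$-th smallest value of $g$ on $V_i$, counted with multiplicity, and let $w=\sum_iw_i$. Put $g'(v)=\max\{g(v)-w_i,0\}$ for $v\in V_i$. At most $\varepsilon n/4$ vertices of $V_i$ have $g(v)<w_i$, so
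\[
0\le g'(V)\le g(V)-(1-\varepsilon/4)wn<(1-\varepsilon/4)(1-w)n .
\]
Thus $w<1$, and $h=\min\{1,g'/(1-w)\}$ satisfies $h(V)\le n$. Every non-exceptional edge has $g'(e)\ge1-w$, and so $h(e)\ge1$.

Fix $i\ne j$. The function $h$ vanishes on at least $\varepsilon n/4$ vertices of each class. By averaging, some legal $(k-2)$-set $S$ disjoint from $V_i\cup V_j$ has $h(S)=0$ and lies in at most $(4/\varepsilon)^{k-1}n^2/K\le\gamma^2n^2/4$ exceptional edges. All remaining edges $uv$ of $N_H(S)$ have $h(u)+h(v)\ge1$. Hence $\sigma(H)\le n\sqrt{\Lambda(X_i,X_j)}+\gamma n/2$. This proves Claim 1.

\medskip
Since $\sum_i\E X_i\le1$, the two variables with the smallest means satisfy the hypotheses of Lemma~\ref{spec}. This gives (i).

For (ii), put $\eta=\xi/30$. By Claim 1, $\Lambda(X_i,X_j)\ge1/m-4\gamma$ for all $i\neq j$. By Lemma~\ref{spec}, one of the two variables with the smallest means has variance at most $\sqrt{192\gamma}\le\eta^3$. Reorder the classes so that this variable is $X_k$, and let $t=\E X_k\le1/2$. Chebyshev's inequality gives $\Prb(X_k\ge t+\eta)\le\eta$. Put $u=1-t-\eta\ge1/3$ and $\kappa=1/m-2\eta$. For $i\in[m]$,
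\[
\Prb(X_i>u)\ge\Prb(X_i+X_k\ge1)-\eta\ge\kappa .
\]
Let $A_i=\{v\in V_i:h(v)\ge u/m\}$ and $\alpha_i=|A_i|/n$. Then $\alpha_i\ge\kappa$ and $\E X_i\ge u\kappa+(\alpha_i-\kappa)u/m$. As $\sum_{i\le m}\E X_i\le1-t=u+\eta$, we obtain
\[
\sum_{i\le m}(\alpha_i-\kappa)\le\frac mu(\eta+2m\eta u)\le27\eta .
\]
Hence $|\alpha_i-1/m|\le\xi$ for each $i$. An edge $e$ disjoint from all the $A_i$ either has $h(e)<u+t+\eta=1$, or contains a vertex $v\in V_k$ with $h(v)\ge t+\eta$. There are at most $(\gamma+\eta)n^k\le\xi n^k$ such edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spec}]
Write $\bar x=\E X$ and $\bar y=\E Y$. For a fixed law of $Y$, the matrix $M^\top M$ is linear in the law of $X$, so $\Lambda$ is convex in that law. The laws with mean $\bar x$ on a given finite set form a polytope. Its vertices are supported on at most two points, and the variance is affine on it. The same holds with $X$ and $Y$ interchanged. It therefore suffices to prove both inequalities when $X$ and $Y$ each take at most two values.

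Consider the pairs of values $(x,y)$ with $x+y\ge1$. If there are none, then $\Lambda=0$ and we are done. Otherwise one of two cases occurs.

\medskip
\textbf{Case 1.} These pairs form a product $\{x\ge u\}\times\{y\ge v\}$, where $u,v$ are values of $X,Y$ with $u+v\ge1$.

\medskip
Put $a=\Prb(X\ge u)$ and $b=\Prb(Y\ge v)$. Then $\Lambda=ab$, $\bar x\ge au$ and $\bar y\ge bv$. It is enough to show that
\begin{equation}\label{rect}
mab\le1-\Var X\cdot\Var Y .
\end{equation}
If $b=1$, then $\Var Y\le\E(Y-v)^2\le\bar y-v$, and so
\[
u\ge1-v\ge1-\bar y+\Var Y\ge mau+\Var Y .
\]
Here $0<u\le1$, because $v\le\bar y<1$. Hence $ma\le1-\Var Y$, which gives \eqref{rect}. The case $a=1$ is symmetric.

If $a,b<1$, then $\Var X\le1-a$ and $\Var Y\le1-b$. By symmetry assume that $\bar x\ge\bar y$. Then
\[
ab\le ab(u+v)\le b\bar x+a\bar y=\bar x+ab\bar y-(1-b)(\bar x-a\bar y).
\]
Thus $(1-\bar y)ab\le\bar x\bigl(1-(1-a)(1-b)\bigr)$. Since $m\bar x\le1-\bar y$, we again obtain \eqref{rect}.

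\medskip
\textbf{Case 2.} $X$ takes values $x_0<x_1$, $Y$ takes values $y_0<y_1$, and $(x_0,y_0)$ is the only pair with sum less than $1$.

\medskip
Put $a=\Prb(X=x_1)$, $b=\Prb(Y=y_1)$ and $D=1-x_0-y_0>0$. Then $x_1\ge x_0+D$ and $y_1\ge y_0+D$, so $\bar x\ge x_0+aD$ and $\bar y\ge y_0+bD$. From $m\bar x+\bar y\le1=x_0+y_0+D$ we get $ma+b\le1$, and similarly $a+mb\le1$. By symmetry assume that $a\ge b$, so that $b\le1/k$. Note that $\Var X\cdot\Var Y\le b/4$.

The number $\Lambda$ is the larger root of
\[
P(\lambda)=\bigl(\lambda-a(1-b)\bigr)\bigl(\lambda-b(1-a)\bigr)-ab\lambda .
\]
It is also the squared norm of the operator on $L^2[0,1]$ with kernel $\one[s\le a\text{ or }t\le b]$, so it is nondecreasing in $a$. We may therefore replace $a$ by $(1-b)/m$. The smaller root $\Lambda'$ satisfies $0\le\Lambda'\le b(1-a)\le1/k<s_k^2$. Put $L=ms_k^2\ge1$. Expanding, $m^2P(s_k^2)=F(b)$, where
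\[
F(b)=L(L-1)+\bigl(L-(m-1)(L-1)\bigr)b-(L+2m-3)b^2+(m-3)b^3+b^4 .
\]
For $0\le b\le1/k$ we have $F''(b)\le-4(m-1)+6(m-2)b<0$. Clearly $F(0)\ge0$. At $b=1/k$ we have $a=1/k$, and the larger root of $P$ is $\bigl((1+\sqrt{4k-3})/(2k)\bigr)^2\le s_k^2$, so $F(1/k)\ge0$. By concavity $F\ge0$ on $[0,1/k]$. Hence $\Lambda\le s_k^2$.

If $k\in\{3,4\}$, then $L=1$. Now $F(b)/b$ equals $1-2b-b^2+b^3$ for $k=3$ and $1-4b+b^3$ for $k=4$. Both are at least $1/64$ for $0<b\le1/k$. Since $F(b)/m^2=(1/m-\Lambda)(1/m-\Lambda')$, we conclude that
\[
\frac1m-\Lambda\ge\frac{F(b)}m\ge\frac b{192}\ge\frac{\Var X\cdot\Var Y}{48}.\qedhere
\]
\end{proof}

\section{Absorption}
The next lemma reduces the problem to almost perfect matchings.

\begin{lemma}\label{absorb}
Let $1/n\ll\varepsilon\ll\alpha\ll\gamma\ll1$. Suppose that $H$ has no perfect matching and that one of the following holds:
\begin{itemize}
\item[(a)] $k\in\{3,4\}$ and $\sigma(H)\ge(s_k-\gamma)n$;
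\item[(b)] $k\ge5$, $\sigma(H)\ge(1/2+\gamma)n$, and $H$ is not a subgraph of a parity barrier.
\end{itemize}
Then $H$ has a matching $M$ with $|M|\le2k\alpha n$ and $\nu(H-V(M))<(1-\varepsilon)(n-|M|)$.
\end{lemma}

Its proof rests on an additive statement, which we establish first.

\begin{lemma}\label{labels}
Let $\lambda>1/4$. Let $\Gamma_1,\dots,\Gamma_k$ be finite nonempty subsets of an abelian group, and let $\omega_i$ be a positive weight function on $\Gamma_i$ of total weight at most $1$. Suppose that, for all $i\ne j$, every choice of $x_l\in\Gamma_l$ $(l\ne i,j)$ extends by some $x_i\in\Gamma_i$ and $x_j\in\Gamma_j$ with
\[
x_1+\dots+x_k=0\qquad\text{and}\qquad\omega_i(x_i)\,\omega_j(x_j)\ge\lambda .
\]
Suppose also that some $\Gamma_i$ has more than one element. If $k=3$, then $\lambda<2/5$. If $k\ge4$, then $\lambda\le p_k^2$, and there is an element $z$ of order two such that each $\Gamma_i$ lies in a coset of $\{0,z\}$.
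\end{lemma}

\begin{proof}
Call $(x,y)\in\Gamma_i\times\Gamma_j$ \emph{heavy} if $\omega_i(x)\omega_j(y)\ge\lambda$. If $x\ne x'$ and $y\ne y'$, then $\omega_i(x)\omega_i(x')\omega_j(y)\omega_j(y')\le1/16<\lambda^2$. Hence any two heavy pairs share a coordinate, and the heavy pairs between $\Gamma_i$ and $\Gamma_j$ form a star $T_{ij}$. By hypothesis,
\begin{equation}\label{sumset}
e(T_{ij})\ge\Bigl|\sum_{l\ne i,j}\Gamma_l\Bigr|\ge\max_{l\ne i,j}|\Gamma_l|\ge1 .
\end{equation}
Every vertex of a star has weight at least $\lambda$. If a star has $t$ leaves, then its center has weight at least $t\lambda$, and all weights in the set containing the leaves are at most $1-(t-1)\lambda$.

Let $k=3$, and suppose that $\lambda\ge2/5$ and $|\Gamma_3|\ge2$. Then $T_{12}$ has at least two leaves, say in $\Gamma_2$. So $\Gamma_1$ contains an element of weight at least $4/5$, and all weights in $\Gamma_2$ are at most $3/5$. By \eqref{sumset}, $T_{13}$ also has at least two leaves. They cannot lie in $\Gamma_1$, so all weights in $\Gamma_3$ are at most $3/5$. As $9/25<\lambda$, the star $T_{23}$ is empty, a contradiction.

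Now let $k\ge4$. Suppose that $T_{ij}$ has at least three leaves in $\Gamma_j$. Then $\Gamma_i$ contains an element of weight above $3/4$, and all weights in $\Gamma_j$ are below $1/2$. For $l\ne i,j$, the star $T_{il}$ has at least three leaves by \eqref{sumset}. They cannot lie in $\Gamma_i$, so all weights in $\Gamma_l$ are below $1/2$. Then $T_{jl}$ is empty, a contradiction. Hence all sumsets in \eqref{sumset} have at most two elements, and in particular $|\Gamma_l|\le2$ for all $l$.

At most one $\Gamma_i$ is a singleton. Indeed, if $\Gamma_i$ and $\Gamma_j$ both were, then $e(T_{ij})\le1$, and \eqref{sumset} would make every $\Gamma_l$ a singleton. Take any two of the sets that have two elements, say $\{x,x+z\}$ and $\{y,y+z'\}$. Since $k\ge4$, their sumset has at most two elements. This forces $z'=z$ and $2z=0$, which proves the assertion about cosets.

Finally, let $a_i$ be the larger of $1/2$ and $\max\omega_i$, and reorder so that $a_1\ge\dots\ge a_k$. By \eqref{sumset} every $T_{ij}$ has two leaves. If they lie in $\Gamma_j$, one of them has weight at most $1-a_j$. Thus for $i<j$,
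\[
\lambda\le\max\{a_i(1-a_j),\,a_j(1-a_i)\}=a_i(1-a_j).
\]
Lemma~\ref{chain} gives $\lambda\le p_k^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorb}]
Choose $\varepsilon\ll\beta\ll\mu\ll\alpha$. Since $\sigma(H)\ge n/2$, every vertex has degree at least $n^{k-1}/4$. Call vertices $u,v$ of the same class \emph{close} if their links have at least $n^{k-1}/40$ common members. Each vertex is close to itself. Among any five vertices of a class some two are close, since otherwise their links would cover more than $(5/4-10/40)n^{k-1}$ sets.

Every nonempty $U\subseteq V_i$ has a subset $P$ with $|P|\ge|U|/64$ in which each vertex is close to at least $3|P|/4$ vertices of $P$. To find it, start with $U$. Whenever a vertex violates the condition in the current set, pass to the vertices of that set which are not close to it. After three such steps all remaining vertices are pairwise close, so the process stops.

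Remove such sets $P$ from each class until fewer than $\alpha n$ vertices remain, and call the removed sets \emph{parts}. Let $V_0$ be the set of all remaining vertices. Each part has size at least $\alpha n/64$.

For $W\subseteq V\setminus V_0$, let $\ii(W)$ be the integer vector that records the number of vertices of $W$ in each part. The \emph{type} of a transversal $e\subseteq V\setminus V_0$ is $\ii(e)$. A type is \emph{robust} if at least $\mu n^k$ edges have it. Let $H_1$ consist of the edges of robust type, and let $\mathcal L$ be the group generated by the robust types. There are at most $(64/\alpha)^k$ types, so all but at most $\sqrt\mu\,n^k$ edges of $H-V_0$ belong to $H_1$.

\medskip
\textbf{Claim 2.} There is $A\subseteq V\setminus V_0$, empty if $k\le4$, such that a balanced set $W\subseteq V\setminus V_0$ satisfies $\ii(W)\in\mathcal L$ if and only if $|W\cap A|$ is even.

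\smallskip
\noindent\emph{Proof of Claim 2.}
Give $v\in V\setminus V_0$ the \emph{label} $\ii(\{v\})+\mathcal L$ in the quotient group. Then $\ii(W)\in\mathcal L$ exactly when the labels on $W$ sum to zero. Let $\Gamma_i$ be the set of labels in $V_i\setminus V_0$, and let $\omega_i(x)n$ be the number of vertices there with label $x$. We verify the extension hypothesis of Lemma~\ref{labels} with
\[
\lambda=\bigl(\sigma(H)/n-\sqrt{3\alpha}\bigr)^2>1/4 .
\]

Fix $i\ne j$ and labels $x_l\in\Gamma_l$ for $l\ne i,j$. By averaging, some legal $(k-2)$-set $S$ with these labels lies in at most $(64/\alpha)^{k-2}\sqrt\mu\,n^2\le\alpha n^2$ edges of $H-V_0$ outside $H_1$. At most $2\alpha n^2$ edges of $N_H(S)$ meet $V_0$. Hence $\rho(N_{H_1}(S))\ge\sqrt\lambda\,n$. On the other hand, $N_{H_1}(S)$ lies in a vertex-disjoint union of complete bipartite graphs, one for each pair of labels $(x_i,x_j)$ with $x_1+\dots+x_k=0$. One of these pairs therefore has $\omega_i(x_i)\omega_j(x_j)\ge\lambda$.

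Let $x_1,\dots,x_k$ now be the labels on some edge of $H_1$, so that they sum to zero. If every $\Gamma_i$ is a singleton, take $A=\emptyset$. By Lemma~\ref{labels} this is the case for $k\le4$, because (a) gives $\lambda>2/5$ when $k=3$, and $\lambda>0.3>p_4^2$ when $k=4$. Otherwise $\Gamma_i\subseteq\{x_i,x_i+z\}$ for all $i$, where $z$ has order two. Let $A$ consist of the vertices of $V_i\setminus V_0$ with label $x_i+z$, over all $i$. The labels on a balanced set $W$ then sum to $|W\cap A|z$. This proves Claim 2.

\medskip
Call a set \emph{even} or \emph{odd} according to the parity of its intersection with $A$. By Claim 2, all edges of $H_1$ are even. Each $v\in V_0$ lies in at least $n^{k-1}/5$ edges with no other vertex in $V_0$. We add $v$ to $A$ if this is needed to make at least half of those edges even. For $k\le4$ the set $A$ stays empty. If $|A|$ is now odd, then by (b) there is an odd edge $e_0$. If $|A|$ is even, put $e_0=\emptyset$. In both cases $V\setminus e_0$ is even.

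Let $s=2k^2$. An \emph{absorber} for a transversal $e$ of robust type is an $s$-set $Q\subseteq V\setminus(V_0\cup e_0\cup e)$ such that both $H_1[Q]$ and $H_1[Q\cup e]$ have perfect matchings.

\medskip
\textbf{Claim 3.} Every transversal of robust type has at least $\mu^2n^s$ absorbers.

\smallskip
\noindent\emph{Proof of Claim 3.}
Let $u,v$ lie in the same part $P$. A \emph{connector} for $(u,v)$ is a triple $(w,T,T')$ with $w\in P$ such that $T\cup\{u\}$, $T\cup\{w\}$, $T'\cup\{w\}$ and $T'\cup\{v\}$ are edges of $H_1$. At least $|P|/2\ge\alpha n/128$ vertices $w\in P$ are close to both $u$ and $v$. For each of them there are at least $(n^{k-1}/50)^2$ pairs $(T,T')$ for which the four sets are edges of $H-V_0$. The first two sets have the same type, and so do the last two. At most $2\sqrt\mu\,n^{2k-1}$ of these triples have $T\cup\{w\}$ or $T'\cup\{w\}$ outside $H_1$. Hence $(u,v)$ has at least $\alpha^2n^{2k-1}$ connectors.

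Given $e=\{v_1,\dots,v_k\}$, choose an edge $f=\{u_1,\dots,u_k\}$ of the same type, where $u_i,v_i\in V_i$. Then choose a connector $(w_i,T_i,T_i')$ for each $(u_i,v_i)$. There are at least $\mu\alpha^{2k}n^s$ choices. In all but $O(n^{s-1})$ of them, the $s$ chosen vertices are distinct and avoid $e\cup e_0$. Let $Q$ be the set of these vertices. The edges $T_i\cup\{u_i\}$ and $T_i'\cup\{w_i\}$ partition $Q$, while $f$ and the edges $T_i\cup\{w_i\}$ and $T_i'\cup\{v_i\}$ partition $Q\cup e$. Each $Q$ arises at most $s!$ times, and Claim 3 follows.

\medskip
Absorbers are balanced, so there are at most $n^s$ of them and at most $sn^{2s-1}$ intersecting pairs of them. Select each absorber independently with probability $\beta n^{1-s}$. By the inequalities of Chernoff and Markov, some outcome has at most $2\beta n$ selected sets, at most $2s\beta^2n$ intersecting pairs, and at least $\mu^2\beta n/2$ selected absorbers for every transversal of robust type. Discard both members of each intersecting pair. This leaves a family $\mathcal Q$ of disjoint sets that contains at least $\beta^2n$ absorbers for every transversal of robust type.

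Let $M_1\subseteq E(H_1)$ be a perfect matching of the union of $\mathcal Q$, formed from perfect matchings of its members. Then $|M_1|\le4k\beta n$. Since $\beta\ll\mu$, we can greedily choose a matching $M_2\subseteq E(H_1)$, avoiding $V(M_1)\cup e_0$, with exactly $\lceil\beta^2n\rceil$ edges of each robust type. Note that $|M_2|\le\beta n$.

\medskip
\textbf{Claim 4.} If $W\subseteq V\setminus(V_0\cup V(M_1\cup M_2))$ is balanced and even, and $|W|\le2k\varepsilon n$, then $H[W\cup V(M_1\cup M_2)]$ has a perfect matching.

\smallskip
\noindent\emph{Proof of Claim 4.}
There is $C=C(k,\alpha)$ such that every $\mathbf x\in\mathcal L$ is an integer combination of robust types whose coefficients have absolute sum at most $C\|\mathbf x\|_1$. To see this, fix a basis of $\mathcal L$ and express its members through the robust types. The constant is uniform because, given $k$ and $\alpha$, there are only finitely many possible sets of robust types.

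By Claim 2, $\ii(W)\in\mathcal L$. So there are nonnegative integers $b_{\mathbf t},c_{\mathbf t}$, indexed by the robust types, with
\[
\ii(W)+\sum_{\mathbf t}b_{\mathbf t}\mathbf t=\sum_{\mathbf t}c_{\mathbf t}\mathbf t,\qquad\sum_{\mathbf t}(b_{\mathbf t}+c_{\mathbf t})\le2Ck\varepsilon n\le\beta^2n .
\]
Move the vertices of $b_{\mathbf t}$ edges of each type $\mathbf t$ from $M_2$ into $W$. The enlarged set splits into at most $\beta^2n$ transversals of robust type, and we absorb them with distinct members of $\mathcal Q$. This proves Claim 4.

\medskip
Every vertex of $V_0$ lies in at least $n^{k-1}/10$ even edges with no other vertex in $V_0$, and $|V_0|\le k\alpha n$. So we can greedily cover $V_0\setminus e_0$ by a matching $M_3$ of such edges that avoids $e_0\cup V(M_1\cup M_2)$. Let $M$ be $M_1\cup M_2\cup M_3$, together with $e_0$ if it is nonempty. Then $|M|\le2k\alpha n$, and $V\setminus V(M)$ is even and disjoint from $V_0$.

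Suppose that $H-V(M)$ has a matching $M'$ of size at least $(1-\varepsilon)(n-|M|)$. If the set $W=V\setminus V(M\cup M')$ is odd, then $M'$ has an odd edge, and we move the vertices of that edge into $W$. Now $W$ is balanced and even, and $|W|\le k(\varepsilon n+1)\le2k\varepsilon n$. Claim 4 yields a perfect matching of $H$, a contradiction.
\end{proof}

\section{The extremal case}
\begin{lemma}\label{extremal}
Let $k\in\{3,4\}$ and $1/n\ll\xi\ll1$. Suppose that $H$ is $\xi$-extremal, has no perfect matching, and satisfies $\sigma(H)\ge\tau_k(n)$. Then $H$ is a subgraph of a space barrier and $\sigma(H)=\tau_k(n)$.
\end{lemma}

\begin{proof}
Choose $\xi\ll\theta\ll1$, and recall that $n-1=mq+r$ with $0\le r<m$. Let $A_1,\dots,A_m$ be as in the definition of $\xi$-extremal. Put $A_k=\emptyset$, $A=\bigcup_iA_i$, $B_i=V_i\setminus A_i$ and $B=V\setminus A$. Each $B_i$ has size at least $n/3$. By Lemma~\ref{perturb}, $\sigma(H)^2\ge qn\ge n^2/m-n$.

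Call a transversal \emph{standard} if it has exactly one vertex in $A$. Let $A^*$ be the set of vertices $v$ that lie in at least $\theta n^{k-1}$ edges $e$ with $e\setminus\{v\}\subseteq B$.

\medskip
\textbf{Claim 5.} The following hold.
\begin{itemize}
\item[(i)] At most $9\xi n^k$ standard transversals are not edges.
\item[(ii)] At least $n^k/1000$ edges have exactly two vertices in $A$.
\item[(iii)] Each $v\notin A^*$ lies in at least $\theta n^{k-1}$ edges $e$ with $|(e\setminus\{v\})\cap A|=1$.
\end{itemize}

\noindent\emph{Proof of Claim 5.}
Fix $i\in[m]$. Let $S\subseteq B$ be a legal $(k-2)$-set disjoint from $V_i\cup V_k$, and let $e_S$ be the number of edges of $H[B]$ containing $S$. The link of $S$ has at least $n^2/m-n$ edges, so it misses at most $2\xi n^2+e_S$ pairs of $A_i\times V_k$. Since $\sum_Se_S\le\xi n^k$, summing over $S$ and $i$ gives (i).

Next consider any link between $V_1$ and $V_2$. Its spectral radius is at least $n/\sqrt m-O(1)$. Each of the graphs $A_1\times A_2$ and $(A_1\times B_2)\cup(B_1\times A_2)$ has spectral radius at most $(\sqrt{m-1}/m+O(\xi))n$. Since $(\sqrt m-\sqrt{m-1})/m>0.105$, Lemma~\ref{edges} shows that the link has at least $n^2/100$ edges outside the first graph, and at least $n^2/100$ edges outside the second. Sum the latter bound over the links of sets $S\subseteq B$, and discard the edges of $H[B]$. This leaves at least $(1/900-\xi)n^k$ edges with exactly two vertices in $A$, proving (ii).

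For (iii), use the classes $V_1,V_2$ if $v\in V_k$. Otherwise use $V_j,V_k$, where $j\in[m]$ and $v\notin V_j$. In both cases, every link between the two chosen classes has at least $n^2/100$ edges with at most one end in $A$. Sum over the links of sets $S\ni v$ with $S\setminus\{v\}\subseteq B$. We find at least $n^{k-1}/300$ edges $e\ni v$ with $|(e\setminus\{v\})\cap A|\le1$. Fewer than $\theta n^{k-1}$ of them have $e\setminus\{v\}\subseteq B$. This proves Claim 5.

\medskip
Call a vertex \emph{bad} if it lies in $A\triangle A^*$ or in more than $\sqrt\xi\,n^{k-1}$ standard non-edges. By Claim 5(i), at most $36\sqrt\xi\,n$ vertices have the second property, and they include all of $A\setminus A^*$. Since $e(H[B])\le\xi n^k$, we have $|A^*\setminus A|\le k\xi n/\theta\le\sqrt\xi\,n$. So there are at most $40\sqrt\xi\,n$ bad vertices, and $d:=n-|A^*|$ satisfies $|d|\le50\sqrt\xi\,n$.

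\medskip
\textbf{Claim 6.} We have $d\ge1$ and $\nu(H-A^*)\le d-1$.

\smallskip
\noindent\emph{Proof of Claim 6.}
Suppose not. If $d\le0$, use Claim 5(ii) to choose greedily a matching $M_0$ of $|d|$ edges, each with exactly two vertices in $A$ and no bad vertex. If $d\ge1$, let $M_0$ be a matching of size $d$ in $H-A^*$. In both cases $|A^*\setminus V(M_0)|=n-|M_0|$.

We extend $M_0$ to cover the remaining bad vertices one at a time. For each of them we use an edge that has exactly one vertex in $A^*$ and whose other $k-1$ vertices are unused and not bad. The definition of $A^*$ and Claim 5(iii) provide such an edge, since only $O(\sqrt\xi\,n)$ vertices must be avoided.

Let $A_i'\subseteq A_i$ and $B_i'\subseteq B_i$ be the uncovered vertices, and let $n'$ be their number in each class. No bad vertex remains, so $\sum_{i\le m}|A_i'|=n'$. Hence $|B_j'|=\sum_{i\in[m]\setminus\{j\}}|A_i'|$ for every $j\in[k]$. We can therefore split the uncovered vertices into $m$ balanced sets, where the $i$-th set consists of $A_i'$ and $|A_i'|$ vertices from each $B_j'$ with $j\ne i$. Each of these sets has classes of size at least $n/4$, and all its transversals are standard. Each vertex lies in at most $\sqrt\xi\,n^{k-1}$ standard non-edges, so Theorem~\ref{dh} gives a perfect matching in each set. Thus $H$ has a perfect matching, a contradiction. This proves Claim 6.

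\medskip
\textbf{Claim 7.} There is $C\supseteq A^*$ with $|C\setminus A^*|\le2$ and $\ell:=n-1-|C|\ge0$ such that $e(H-C)\le8\theta\ell n^{k-1}$. Moreover, if $\ell\le2$, then $e(H-C)\le48\ell n^{k-2}$.

\smallskip
\noindent\emph{Proof of Claim 7.}
By the definition of $A^*$ and the bound on $|A\setminus A^*|$, the maximum degree of $H-A^*$ is at most $2\theta n^{k-1}$. If $d\ge4$, take $C=A^*$, so that $\ell=d-1\ge3$. The at most $k\ell$ vertices of a maximum matching meet all edges of $H-C$, which gives the bound.

If $d\le3$, start with $C=A^*$. As long as $H-C$ has a vertex $v$ of degree greater than $3kn^{k-2}$, add $v$ to $C$. Any matching of size at most two in $H-C-v$ extends by an edge through $v$. So each step preserves the inequality $\nu(H-C)\le n-1-|C|$, which holds initially by Claim 6. In particular there are at most two steps. At the end, $e(H-C)\le k\ell\cdot3kn^{k-2}\le48\ell n^{k-2}$. This proves Claim 7.

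\medskip
Choose $i\in[m]$ to minimize $a=|C\cap V_i|$, and let $b=|C\cap V_k|$. Then $a\ge n/4$, $b\le\theta n$, and
\begin{equation}\label{budget}
ma+b+\ell\le n-1=mq+r .
\end{equation}
In particular $a\le q$. Each class has at least $n/3$ vertices outside $C$. By averaging, some legal $(k-2)$-set $S$ disjoint from $C\cup V_i\cup V_k$ lies in $x\le9e(H-C)/n^{k-2}$ edges of $H-C$. By Claim 7, $x\le72\theta\ell n$, and $x=O(1)$ if $\ell\le2$.

Let $G=N_H(S)$. Each $u\in V_i\setminus C$ has degree at most $b+x_u$ in $G$, where $0\le x_u\le n$ and $\sum_ux_u=x$. We apply Lemma~\ref{perturb} to $G$ and the set $C\cap V_i$. Note that $D_1\le bn+x\le an/2$.

\medskip
\textbf{Case 1.} $a\le q-1$.

\medskip
By \eqref{budget}, $b+\ell\le m(q-a)+r\le6(q-a)$. Also $D_2\le2nb^2+2nx$. Hence
\[
\rho(G)^2\le an+4b^2+4x\le an+288\theta n(b+\ell)<an+(q-a)n\le\tau_k(n)^2,
\]
a contradiction.

\medskip
\textbf{Case 2.} $a=q$ and $\ell\ge1$.

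\medskip
By \eqref{budget}, $b\le r-1$ and $\ell\le r\le2$. So $x=O(1)$, $D_1=O(n)$ and $D_2\le(n-q)b^2+O(1)$. Using both parts of Lemma~\ref{perturb},
\[
\rho(G)^2\le qn+\frac{(n-q)b^2}n+O(1/n)<qn+\frac{(n-q)r^2}n\le\tau_k(n)^2,
\]
again a contradiction.

\medskip
We conclude that $a=q$, $\ell=0$ and $b\le r$. Thus $|C|=n-1$, and by Claim 7 every edge meets $C$. So $H$ is a subgraph of a space barrier. Finally $G\subseteq J_n(q,r)$, which gives $\sigma(H)\le\tau_k(n)$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{dich}}
\begin{proof}[Proof of Theorem~\ref{dich}]
A subgraph of a parity barrier has no perfect matching. Conversely, suppose that $H$ has no perfect matching and is not such a subgraph. We may assume that $1/n\ll\varepsilon\ll\alpha\ll\gamma\ll1$. Let $M$ be given by Lemma~\ref{absorb}, and put $H'=H-V(M)$ and $n'=n-|M|$. Then $\nu(H')<(1-\varepsilon)n'$, while
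\[
\sigma(H')\ge\sigma(H)-\sqrt{4k\alpha}\,n\ge(s_k+\gamma/2)n' .
\]
This contradicts Lemma~\ref{almost}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\sigma(H)\ge\tau_k(n)$ and $H$ has no perfect matching. We must show that $\sigma(H)=\tau_k(n)$ and that $H$ lies in a barrier of the stated kind.

Let $k\ge5$. Then $\tau_k(n)=p_kn+O(1)$ and $p_k>\max\{s_k,1/2\}$. By Theorem~\ref{dich}, $H$ is a subgraph of a parity barrier, and \eqref{paritymax} gives $\sigma(H)\le\tau_k(n)$.

Let $k\in\{3,4\}$, and choose $1/n\ll\varepsilon\ll\alpha\ll\gamma\ll\xi\ll1$. Since $\tau_k(n)=s_kn+O(1)$, Lemma~\ref{absorb} applies. It gives a matching $M$ with $|M|\le2k\alpha n$ such that $H'=H-V(M)$ and $n'=n-|M|$ satisfy
\[
\nu(H')<(1-\varepsilon)n'\qquad\text{and}\qquad\sigma(H')\ge(s_k-\gamma)n-\sqrt{4k\alpha}\,n\ge(s_k-2\gamma)n' .
\]
By Lemma~\ref{almost}(ii), $H'$ is $(\xi/2)$-extremal. As $\alpha\ll\xi$, the same sets $A_i$ show that $H$ is $\xi$-extremal. Lemma~\ref{extremal} now finishes the proof.
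\end{proof}

\end{document}
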